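\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\KK{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\DD{\mathcal{D}}
\newcommand\MM{\mathcal{M}}
\newcommand\tA{\mathbf{A}}
\newcommand\tD{\mathbf{D}}
\newcommand\tE{\mathbf{E}}
\newcommand\tT{\mathbf{T}}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Cox{Cox}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\ddiv{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Del Pezzo surfaces with one Cox relation]
{A short classification of the del Pezzo surfaces\\
whose Cox rings have one relation}
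\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derenthal showed that exactly $30$ types of generalized del Pezzo surfaces
have a Cox ring with one relation. We give a short proof that does not go
through the list of all types.

It rests on a description of all smooth projective rational surfaces whose
Cox ring has one relation, in terms of three chains of curves attached to a
central curve. For generalized del Pezzo surfaces, a formula for the
self-intersection of this curve leaves five families, with $4$, $3$, $9$,
$9$ and $5$ members.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal torsors of Colliot-Th\'el\`ene and Sansuc \cite{CTS87} replace
a rational surface by a variety of higher dimension but simpler arithmetic.
Since the work of Salberger \cite{Sal98} they have been a standard tool for
Manin's conjecture, and the tool works particularly well when the torsor is
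given by a single equation. Hassett and Tschinkel \cite{HT04} found such
equations for the $\tE_6$ and $\tD_4$ cubic surfaces. Derenthal \cite{Der14}
then determined all del Pezzo surfaces for which one equation suffices. Our
purpose is to give a simpler proof of his classification.

\medskip

The ground field $\KK$ is algebraically closed of characteristic $0$. A
\emph{surface} is always smooth, projective and rational, and $\varrho(X)$
denotes its Picard number. A \emph{curve} is a prime divisor, and it is
\emph{negative} if its self-intersection is. A surface $X$ is a
\emph{generalized del Pezzo surface} if $-K_X$ is big and nef. Its degree is
$d=K_X^2=10-\varrho(X)$, and its negative curves are $(-1)$-curves, also
called lines, and $(-2)$-curves. Its Cox ring is finitely generated
\cite{TVAV11}, and $\Spec\Cox(X)$ contains a universal torsor as an open
subset. We say that a surface \emph{has one relation} if its Cox ring has a
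finite minimal system of homogeneous generators whose ideal of relations is
non-zero and principal.

Two generalized del Pezzo surfaces are of the same \emph{type} if some
isometry of their Picard lattices matches the classes of their negative
curves. Types are named by the degree, the Dynkin diagram of the
$(-2)$-curves and the number of lines. These data determine the type, and in
the list below the number of lines is needed only where it is given
\cite{CT88}, \cite{BW79}, \cite{Ura83}.

\begin{theorem}[{\cite[Theorem~2]{Der14}}]\label{thm:main}
A generalized del Pezzo surface of degree $d$ has one relation, and hence
$13-d$ minimal generators, if and only if its type is one of the following.
\[
\begin{array}{cl}
\hline
d & \text{types}\\
\hline
6 & \tA_1\ (\text{three lines}),\ \tA_2\\
5 & \tA_1,\ \tA_2,\ \tA_3,\ \tA_4\\
4 & 3\tA_1,\ \tA_2+\tA_1,\ \tA_3\ (\text{five lines}),\ \tA_3+\tA_1,\
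    \tA_4,\ \tD_4,\ \tD_5\\
3 & \tD_4,\ \tA_3+2\tA_1,\ 2\tA_2+\tA_1,\ \tA_4+\tA_1,\ \tD_5,\
    \tA_5+\tA_1,\ \tE_6\\
2 & \tD_5+\tA_1,\ \tE_6,\ 2\tA_3+\tA_1,\ \tA_5+\tA_2,\ \tD_4+3\tA_1,\
    \tD_6+\tA_1,\ \tE_7\\
1 & \tE_6+\tA_2,\ \tE_7+\tA_1,\ \tE_8\\
\hline
\end{array}
\]
For any other type, either all its surfaces are toric, or all their Cox
rings have at least two relations.
\end{theorem}

The proof in \cite{Der14} starts from the list of all $176$ types and their
negative curves. It finds the possible degrees of generators by a recursion
over contractions, and decides type by type which of them are needed. In
degree $1$ the recursion is not proved there, and its output is confirmed by
other methods. Artebani and P\'erez Garbayo \cite{AP24} have since shown that,
for all $d\le 7$, the degree of a generator is the class of a negative curve
or lies in the Hilbert basis of the nef cone. This replaces the recursion,
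but it too has to be evaluated for each type.

We argue in the opposite direction and ask what one relation means
geometrically. The answer does not need the del Pezzo hypothesis. A
\emph{corner} of a divisor is a point that lies on two of its components.

\begin{theorem}\label{thm:structure}
A non-toric surface has one relation if and only if it arises as follows.
Take a toric surface $Y$ and a primitive character $\chi$ of order zero along
a boundary curve $S$. Take a curve $C$, not in the boundary, that is linearly
equivalent to the divisor of zeros of $\chi$ and meets $S$ away from the
other boundary curves. Form the chain $S+C$, or $S+C+S'$ if $\chi$ has order
zero along a second boundary curve $S'$. Then repeatedly blow up corners of
this chain and of its total transforms.
\end{theorem}

Section~\ref{sec:construction} proves Theorem~\ref{thm:structure} and gives
the generators and the relation. The main idea is to contract the surface only
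until it becomes toric. Section~\ref{sec:classification} deduces
Theorem~\ref{thm:main} from the fact that no curve has self-intersection below
$-2$. No excluded type is ever examined, and degree $1$ needs no separate
treatment. Besides textbook facts on surfaces and toric varieties, we use that
a surface is toric if and only if its Cox ring is a polynomial ring, and that
for $d\le7$ the negative curves generate the effective cone. The classical
classification of types serves only to name the answer. We use no result of
\cite{Der14}, and we do not rederive its recursion or its projective models.

Several ingredients have precedents. Derenthal observed that, after
contraction to $\PP^2$, the generators become three lines and one further
curve \cite[Section~2.3]{Der14}. Cox rings of contractions and blow-ups are
studied in general by Hausen, Keicher and Laface \cite{HKL16}. The arms and
slopes used below come from the theory of $\KK^*$-surfaces \cite{OW77},
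\cite[Section~5.4]{ADHL15}. When $C$ is the closure of a fibre of $\chi$, our
relation is the trinomial of Hausen and S\"u\ss{} \cite{HS10}. Del Pezzo
surfaces with a $\KK^*$-action are classified in \cite{HS10}, \cite{Hug13};
see also \cite{CP20}. Those lists contain a surface of each of the $30$ types,
but they do not imply Theorem~\ref{thm:main}, because a surface with one
relation need not have a $\KK^*$-action. To our knowledge,
Theorem~\ref{thm:structure} is new.

\section{Construction}\label{sec:construction}

\subsection{Generators and contractions}

Let $X$ be a surface. For an effective divisor $D$, let $s_D\in\Cox(X)$ be a
section with divisor $D$; it is unique up to a scalar. A set $\DD$ of curves
\emph{generates} if the $s_D$ with $D\in\DD$ generate $\Cox(X)$. A
\emph{monomial in $\DD$} is a product of these sections. Monomials are counted
up to scalars.

The ring $\Cox(X)$ is a domain of transcendence degree $\varrho(X)+2$, and
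intersection with an ample class gives it a positive grading. So a minimal
system of homogeneous generators consists of sections of distinct curves, and
its degrees are independent of choices by the graded Nakayama lemma. It has
$\varrho(X)+2$ elements if and only if $X$ is toric, and then the boundary
curves generate \cite{Cox95}, \cite[Corollary~2.10]{HK00}. A non-zero prime
ideal of a polynomial ring is principal exactly when it has height one.
Hence \emph{$X$ has one relation if and only if it is not toric and some set
of $\varrho(X)+3$ curves generates.}

On a toric surface $Y$, \emph{every minimal generating set is the boundary of
some toric structure.} Indeed, it has the same degrees as the given boundary,
so a graded automorphism of the polynomial ring $\Cox(Y)$ maps one set to the
other. This induces an automorphism of $Y=\Proj\bigoplus_k\Cox(Y)_{kH}$, where
$H$ is ample.

For a point $x$ of a surface $Y$, let $I_x\subset\Cox(Y)$ be the ideal spanned
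by the homogeneous sections that vanish at $x$. Parts (1) and (2) of the next
lemma are well known; compare \cite[Section~2.2]{Der14}. Part (3) is an
elementary case of the description of blow-ups by Rees algebras in
\cite{HKL16}.

\begin{lemma}\label{lem:contract}
Let $\pi\colon X\to Y$ be a birational morphism of surfaces. Let $\DD$
generate on $X$, and let $\DD_Y$ consist of the images of those of its members
that are not contracted.
\begin{enumerate}
\item $\DD$ contains every negative curve of $X$.
\item $\DD_Y$ generates on $Y$.
\item If $\pi$ is not an isomorphism over $x\in Y$, then $I_x$ is generated by
the $s_D$ with $x\in D\in\DD_Y$. There are at least two such $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A negative curve is the only effective divisor in its class, which gives (1).
The map $\pi^*\colon H^0(Y,L)\to H^0(X,\pi^*L)$ is bijective, and a monomial
in $\DD$ of degree $\pi^*L$ is the pullback of a monomial in $\DD_Y$. This
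gives (2).

For (3), choose a curve $E$ with $\pi(E)=x$. The sections of $L$ vanishing at
$x$ correspond to $s_E\cdot H^0(X,\pi^*L-E)$, which is spanned by monomials.
So $I_x$ is spanned by monomials in $\DD_Y$, and each of them has a factor
vanishing at $x$. One curve does not suffice, since $x$ is the only common
zero of the sections in $I_x$.
\end{proof}

\subsection{Models with three arms}

Let $Y$ be a toric surface and $S$ a boundary curve. The characters of order
zero along $S$ are the powers of a primitive character $\chi$. Write
$\ddiv\chi=F_1-F_2$ with $F_1,F_2$ effective and without common component, and
put $M_i=s_{F_i}$.

The line through the ray of $S$ bounds two open half-planes. The rays in one
of them give the components of $F_1$, and those in the other give the
components of $F_2$. If the ray opposite to that of $S$ belongs to the fan, we
call its curve $S'$ and speak of the \emph{ruled case}. Then $F_1$ and $F_2$
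are disjoint. Since the fan is smooth, $F_i\cdot S=1$, and $F_i\cdot S'=1$ in
the ruled case.

\begin{lemma}\label{lem:point}
Let $x\in S$ lie on no other boundary curve, and scale $M_1,M_2$ so that
$M_1-M_2$ vanishes at $x$. Then $I_x=(s_S,\,M_1-M_2)$.
\end{lemma}

\begin{proof}
Two boundary monomials of the same degree that do not involve $s_S$ differ by
a power of $M_1/M_2$. Modulo $s_S$, a homogeneous element is therefore of the
form $M\cdot P(M_1,M_2)$, where $P$ is a binary form and $M$ is a boundary
monomial not involving $s_S$. It vanishes at $x$ if and only if $P(1,1)=0$.
\end{proof}

\begin{definition}\label{def:model}
A \emph{model} of a surface $X$ consists of $Y$ and $S$ as above, a curve
$C\sim F_1$ outside the boundary that meets $S$ away from the other boundary
curves, and a morphism $\pi\colon X\to Y$. We require $\pi$ to be a possibly
empty sequence of blow-ups at corners of the chain $S+C$ (in the ruled case,
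$S+C+S'$) and of its total transforms.
\end{definition}

Here $C$ meets $S$ transversally in one point. In the ruled case the same is
true of $S'$, and $C$ is disjoint from $F_1$ and $F_2$, so $S$ and $S'$ play
symmetric roles.

We use the same letters for strict transforms on $X$. Put $F_0=\pi^*C$ and
$M_0=s_{F_0}$. No centre of $\pi$ lies on $F_1$ or $F_2$, so $F_0,F_1,F_2$
have the same class $F$. We call them the \emph{arms}. The components of each
arm form a chain that starts at $S$ and, in the ruled case, ends at $S'$. The
\emph{curves of the model} are the components of the arms together with $S$
and, if it exists, $S'$. They are the boundary curves, $C$ and the exceptional
curves. So there are $\varrho(X)+3$ of them, and their classes generate
$\Pic(X)$.

\begin{prop}\label{prop:necessary}
If $X$ has one relation, then it has a model in which every arm has at least
two components.
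\end{prop}

\begin{proof}
Let $\DD$ be a generating set of $\varrho(X)+3$ curves. Minimal rational
surfaces are toric, so we can choose a birational morphism $\pi\colon X\to Y$
to a toric surface with $\varrho(Y)$ maximal. By Lemma~\ref{lem:contract},
$\DD_Y$ is a generating set of $\varrho(Y)+3$ curves. For a suitable toric
structure it thus consists of the boundary curves and one further curve $C$.

As $X$ is not toric, there is a point $x$ over which $\pi$ is not an
isomorphism. Then $\pi$ factors through the blow-up of $x$. By maximality, $x$
is not a corner of the boundary for any toric structure on $Y$. So
Lemma~\ref{lem:contract}(3) shows that $x$ lies on $C$ and on exactly one
boundary curve $S$, and that $I_x=(s_S,s_C)$. Comparing with
Lemma~\ref{lem:point} in the polynomial ring $\Cox(Y)/(s_S)$, we get after
scaling
\begin{equation}\label{eq:binomial}
s_C\equiv M_1-M_2 \pmod{s_S}.
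\end{equation}
In particular, $C\sim F_1$.

Suppose that $F_1$ or $F_2$ has only one component $B$. Its multiplicity is
$1$, since $F_i\cdot S=1$. By \eqref{eq:binomial} and homogeneity, $s_C$ is
then a non-zero multiple of $s_B$ plus a polynomial in the other variables.
Exchanging $B$ for $C$ gives another minimal generating set, and so a toric
structure for which $x$ is a corner. This is impossible. Hence $F_1$ and $F_2$
have at least two components each, and so does $\pi^*C$.

Now let $y\ne x$ be another point over which $\pi$ is not an isomorphism. The
same reasoning gives a boundary curve $T$ with $y\in T\cap C$, a character
$\psi$, and monomials $N_1,N_2$ with $s_C\equiv N_1-N_2\pmod{s_T}$. We have
$T\ne S$ because $C\cdot S=1$. We claim that the rays of $S$ and $T$ are
opposite. If not, we may number the monomials so that $s_T\mid M_1$ and
$s_S\mid N_1$. Reducing $s_C$ modulo $(s_S,s_T)$ gives $M_2=N_2$. So $\chi$
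and $\psi$ have the same order along every component of $F_2$. There are at
least two such components, and their rays are not collinear. Hence
$\chi=\psi$. But $\chi$ vanishes along $T$ and $\psi$ does not. This proves
the claim, so we are in the ruled case and $y=S'\cap C$.

Finally, write $\pi$ as a sequence of blow-ups. Each centre lies over
$S\cap C$ or $S'\cap C$. By Lemma~\ref{lem:contract}(3), applied to the
intermediate surface, it lies on two curves coming from $\DD$. It is therefore
a corner of the total transform of the chain.
\end{proof}

\subsection{The Cox ring of a model}

For the converse we separate sections by their leading terms at a point. This
device is familiar from the theory of Newton--Okounkov bodies \cite{KK12}.

\begin{lemma}\label{lem:local}
Let the curves $A,B$ meet transversally at $x$. Let $t_1,\dots,t_k$ be
sections of one line bundle whose divisors near $x$ are $a_iA+b_iB$, with
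distinct pairs $(a_i,b_i)$. Then the $t_i$ are linearly independent. If $E$ is
an exceptional curve over $x$ obtained by blowing up corners of $A+B$ and of
its total transforms, then for all $c_i\in\KK$
\[
\ord_E\Bigl(\sum c_it_i\Bigr)=\min\{\ord_E(t_i)\mid c_i\ne0\}.
\]
\end{lemma}

\begin{proof}
Expand in local equations $u,w$ of $A,B$. For any positive weights on $u,w$,
the lowest term of $t_i$ is a non-zero multiple of $u^{a_i}w^{b_i}$, and these
terms cannot cancel. The blow-ups are toric in the coordinates $u,w$, so
$\ord_E$ is the order for such a pair of weights.
\end{proof}

Call a monomial in the curves of a model \emph{standard} if it is not
divisible by $M_1$.

\begin{lemma}\label{lem:separate}
In a model, let $B$ be the component of $F_0$ that meets $S$. A standard
monomial is determined by its degree and the exponents of $s_S$ and $s_B$.
\end{lemma}

\begin{proof}
The principal divisors supported on the curves of the model form a group of
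rank $3$. Map it to $\ZZ^2$ by taking the coefficients of $S$ and $B$. Then
$F_0-F_1$ goes to $(0,1)$, and the divisor of a suitable character goes to
$(1,*)$. So the kernel has rank $1$, and it is generated by the primitive
element $F_1-F_2$. Two monomials with the same data thus have quotient
$(M_1/M_2)^k$. If $k\ne0$, one of them is divisible by $M_1$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $X$ has a model, then the standard monomials span $\Cox(X)$. So the curves
of the model generate. After scaling, their ideal of relations is generated by
one polynomial of degree $F$, of the form $M_0-M_1+M_2-s_Sh$.
\end{prop}

\begin{proof}
First consider the monomials of degree $L$ on $Y$, in the boundary curves and
$C$. Those not divisible by $s_C$ are a basis of $H^0(Y,L)$. Since $s_C$ and
$M_1$ have the same degree, there are equally many standard ones. These are
linearly independent by Lemmas~\ref{lem:separate} and~\ref{lem:local}, applied
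to $Y$ at $S\cap C$. So they also form a basis.

Every class on $X$ is of the form $\pi^*L-\sum z_EE$, where $E$ runs over the
exceptional curves and $z_E\in\ZZ$. The map
$t\mapsto\pi^*t\cdot\prod s_E^{-z_E}$ identifies
\[
\{t\in H^0(Y,L)\mid \ord_E(t)\ge z_E\text{ for all }E\}
\]
with its space of sections. Apply the same two lemmas at $S\cap C$ and, in the
ruled case, at $S'\cap C$. They show that this subspace is spanned by the
standard monomials that it contains. Their images are standard monomials on
$X$, which proves the first claim.

By Lemma~\ref{lem:point} and $C\ne S$, the congruence \eqref{eq:binomial}
holds on $Y$. Write $s_C$ as a polynomial in the boundary sections and pull
back. This gives a relation $M_0-M_1+M_2-s_Sh$, where $h$ does not involve
$s_C$. It is linear in $s_C$, and the coefficient of $s_C$ is a product of
exceptional variables, none of which occurs in $M_1$. So it is irreducible,
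and it generates the ideal of relations, which is a prime of height one.
\end{proof}

Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} prove
Theorem~\ref{thm:structure}.

\section{Classification}\label{sec:classification}

\subsection{Intersection numbers}

Fix a model. Number the components $D_1,\dots,D_k$ of an arm starting from
$S$, and describe the arm by its multiplicities $(l_1,\dots,l_k)$. Put
$l_0=0$. We have $l_1=1$ because $F\cdot S=1$. For $j<k$, the curve $D_j$ is
disjoint from one of the other arms, so $F\cdot D_j=0$. Hence
\begin{equation}\label{eq:arm}
l_{j-1}+l_{j+1}=-l_jD_j^2\quad(1\le j<k),
\qquad
F^2=l_k\bigl(l_{k-1}+l_kD_k^2\bigr).
\end{equation}
It also follows that different arms can meet only in their last curves. If two
last curves have multiplicities $l$ and $l'$, their intersection number is
$F^2/(ll')$.

In the ruled case, $F^2=0$ and every arm ends in $1$. Otherwise $F_0$ ends
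with $C$, so the arms $F_0,F_1,F_2$ end in multiplicities $1,a,b$, and
$F^2=F_1\cdot F_2=ab$.

Define the \emph{weight} of an arm as $\sum_{j=1}^{k-1}1/(l_jl_{j+1})$, and
let $\sigma$ be the sum of the three weights.

\begin{lemma}\label{lem:weight}
In the ruled case, $\sigma=-S^2-S'^2$. Otherwise $a$ and $b$ are coprime and
$\sigma=-S^2+1/(ab)$.
\end{lemma}

\begin{proof}
Blowing up a corner inside an arm inserts $l+l'$ between $l$ and $l'$, which
does not change the weight. Blowing up a corner on $S$ or $S'$ repeats the
entry $1$ at that end, and raises both sides by $1$. So we may assume $X=Y$.
Then $F_0=C$ has weight $0$.

Let $S$ have the ray $(0,1)$. Write the rays of the other two arms as
$(l_j,e_j)$ and $(-l'_j,e'_j)$, so that $e_1+e_1'=-S^2$. Smoothness gives
$e_j/l_j-e_{j+1}/l_{j+1}=1/(l_jl_{j+1})$, and likewise in the other arm. The
last rays $(a,e)$ and $(-b,e')$ therefore satisfy
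\[
\frac ea+\frac{e'}b=-S^2-\sigma .
\]
In the ruled case, $a=b=1$ and $e+e'=S'^2$. Otherwise these two rays span a
smooth cone containing $(0,-1)$, so $be+ae'=-1$.
\end{proof}

\subsection{The five families}

We need three kinds of arms:
\[
\begin{array}{lll}
P_m=(1,2,\dots,m), & m\ge2, & \text{of weight } 1-1/m;\\
Q_m=(1,2,\dots,m,1), & m\ge1, & \text{of weight } 1;\\
U_k=(1,\dots,1)\ \text{with $k$ entries}, & k\ge3, & \text{of weight } k-1.
\end{array}
\]

\begin{table}[ht]
\[
\begin{array}{ccccccc}
\hline
\text{family} & \text{arms} & S^2 & S'^2 & F^2 & \text{parameters} & d\\
\hline
\mathrm{I}   & Q_p,Q_q,Q_r & -2 & -1 & 0 & p\le q\le r\le2 & 8-p-q-r\\
\mathrm{II}  & Q_p,Q_q,U_3 & -2 & -2 & 0 & p\le q\le2      & 6-p-q\\
\mathrm{III} & Q_p,Q_q,Q_r & -2 &    & 1 & p\le q\le r\le3 & 9-p-q-r\\
\mathrm{IV}  & Q_p,Q_q,P_2 & -2 &    & 2 & p\le q\le4      & 8-p-q\\
\mathrm{V}   & Q_p,P_2,P_3 & -2 &    & 6 & p\le 8          & 6-p\\
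\hline
\end{array}
\]
\caption{The five families, subject to $d\ge1$. The first two are ruled.}
\label{tab:families}
\end{table}

\begin{prop}\label{prop:families}
A generalized del Pezzo surface with one relation has a model as in
Table~\ref{tab:families}, up to the order of the arms. Conversely, every entry
of the table with $d\ge1$ occurs for such a surface.
\end{prop}

\begin{proof}
Take the model of Proposition~\ref{prop:necessary}. By \eqref{eq:arm}, a curve
$D_j$ with $j<k$ is negative, so $D_j^2\in\{-1,-2\}$ and
\[
l_{j+1}\in\{\,l_j-l_{j-1},\ 2l_j-l_{j-1}\,\}.
\]
Thus $1,2,\dots,m$ can be followed only by $1$ or $m+1$. The entries $m,1$ can
be followed only by $1-m$ or $2-m$, which forces $m=1$ and the next entry to
be $1$. So every arm is a $P_m$, a $Q_m$ or a $U_k$.

In the ruled case no $P_m$ occurs, and $3\le\sigma=-S^2-S'^2\le4$. After
exchanging $S$ and $S'$ if necessary, $\sigma=3$ gives family~I and $\sigma=4$
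gives family~II.

In the other case, let $a\le b$. An arm ending in $1$ has weight at least $1$,
with equality only for the $Q_m$. An arm ending in $m\ge2$ is $P_m$. Hence
\[
2\ \ge\ -S^2\ =\ \sigma-\frac1{ab}\ \ge\
\begin{cases}
2, & a=b=1,\\
3-\frac2b, & a=1<b,\\
3-\frac1a-\frac1b-\frac1{ab}, & 1<a<b.
\end{cases}
\]
The right side is at least $2$, with equality only for $(a,b)=(1,1)$, $(1,2)$
and $(2,3)$. So equality holds throughout, and we obtain families III, IV
and~V.

In the five families, \eqref{eq:arm} gives the following self-intersections
along the arms, where $(-2)^{m-1}$ stands for $m-1$ entries $-2$:
\begin{equation}\label{eq:self}
\begin{aligned}
Q_m&:\ (-2)^{m-1},\ -1,\ F^2-m;\\
P_m&:\ (-2)^{m-1},\ \text{then $0$ or $1$};\\
U_3&:\ -1,\ -2,\ -1.
\end{aligned}
\end{equation}
So $m\le F^2+2$ for each $Q_m$, which is the bound on the parameters. The
model has $\varrho(X)+3=13-d$ curves, which gives the last column.

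For the converse, start with the toric surface that has the ray $(0,1)$ for
$S$ and the following further rays:
\[
\begin{array}{ll}
\mathrm{I}: & (1,0),\ (0,-1),\ (-1,-1);\\
\mathrm{II}: & (1,0),\ (0,-1),\ (-1,-2);\\
\mathrm{III}: & (1,0),\ (-1,-1);\\
\mathrm{IV}: & (1,0),\ (-2,-1),\ (-1,0);\\
\mathrm{V}: & (1,0),\ (2,-1),\ (-3,1),\ (-2,1),\ (-1,1).
\end{array}
\]
Let $C$ be the closure of $\{\chi=1\}$. The required arms $P_2$ and $P_3$ are
already present, $F^2$ and $S'^2$ have the required values, and the other arms
are $(1)$. To turn $(1)$ into $Q_m$, blow up its corner with $S$, and then
$m-1$ times the corner between its last two curves. To turn it into $U_3$,
blow up its corner with $S$ twice. The blow-ups in $F_1$ and $F_2$ are toric.
Performing them first, we get a model of a surface $X$ with the required arms,
and $S^2=-2$ by Lemma~\ref{lem:weight}.

By Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:contract}(1), every
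negative curve of $X$ is a curve of the model, and so has self-intersection at
least $-2$. It is also smooth and rational. This needs checking only for $C$:
in families I--IV it starts out linearly equivalent to a boundary curve, so it
has arithmetic genus $0$, and in family~V we have $C^2=6-p>0$. By adjunction,
$-K_X$ is non-negative on all negative curves. It is effective by
Riemann--Roch, since $K_X^2=d\ge1$. So it is nef and big.

Finally, the negative curve $S$ meets three other negative curves. On a toric
surface all negative curves lie in the boundary cycle, so $X$ is not toric.
Hence it has one relation.
\end{proof}

\subsection{Surfaces of the same type}

A type may contain non-isomorphic surfaces, so one more step is needed.

\begin{prop}\label{prop:type}
Let $X$ and $X^*$ be generalized del Pezzo surfaces of the same type. If $X$
is toric, then so is $X^*$. If $X$ has one relation, then so has $X^*$.
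\end{prop}

\begin{proof}
Surfaces of Picard number at most $2$ are toric, so let $d\le7$. Then the
finitely many negative curves generate the effective cone
\cite[Theorem~3.10]{DJT08}. The identification $\Pic(X)=\Pic(X^*)$ therefore
preserves nef and ample classes, and by adjunction the canonical class.

It also preserves $h^0(L)$, by induction on the degree of $L$ with respect to
an ample class. If this degree is negative, then $h^0(L)=0$. If $L$ is nef,
then $h^0(L)=1+\frac12L\cdot(L-K_X)$ by Kawamata--Viehweg vanishing. Otherwise
$L\cdot E<0$ for a negative curve $E$, and $h^0(L)=h^0(L-E)$.

In both cases of the proposition, $X$ has a minimal generating set $\DD$, a
set $\MM$ of monomials spanning $\Cox(X)$, and negative curves $A,B\in\DD$
with $A\cdot B=1$, such that
\begin{enumerate}
\item every other member of $\DD$ is disjoint from $A$ or from $B$;
\item an element of $\MM$ is determined by its degree and the exponents of
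$s_A,s_B$.
\end{enumerate}
If $X$ is toric, take the boundary, which is a cycle of at least five curves,
all monomials, and two adjacent components of a reducible fibre of a ruling.
If $X$ has one relation, take a model as in Table~\ref{tab:families}, the
standard monomials, $A=S$, and $B$ as in Lemma~\ref{lem:separate}.

The corresponding negative curves $A^*,B^*$ on $X^*$ meet transversally at a
point $x$. Put $t_A=s_{A^*}$ and $t_B=s_{B^*}$. Let $D$ be another member of
$\DD$, say with $D\cdot A=0$. We have $h^0(D-A)<h^0(D)$ on $X$, hence also on
$X^*$. So some section $t_D$ on $X^*$ of the class of $D$ does not vanish
identically on $A^*$. It has degree $0$ on $A^*$, so $t_D(x)\ne0$.

Substitute the $t_D$ for the $s_D$ in the elements of $\MM$ of degree $L$. By
(2) and Lemma~\ref{lem:local}, the resulting sections are linearly
independent. There are at least $h^0(X,L)=h^0(X^*,L)$ of them. So the $t_D$
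generate $\Cox(X^*)$, and $X^*$ needs no more generators than $X$. This proves
the first claim. In the second case $X^*$ needs at most $\varrho(X^*)+3$
generators, and it is not toric by the first claim.
\end{proof}

\subsection{The thirty types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:families} and~\ref{prop:type}, the surfaces with one
relation are exactly those whose type occurs in Table~\ref{tab:families}, and
being toric depends only on the type. It remains to name the types in the
table. All negative curves are curves of the model, so they can be read off
from \eqref{eq:self}.

Let $\tT_{p,q,r}$ be the tree with a central vertex and legs of $p-1$, $q-1$
and $r-1$ further vertices. Thus $\tT_{1,q,r}=\tA_{q+r-1}$,
$\tT_{2,2,r}=\tD_{r+2}$ for $r\ge2$, and $\tT_{2,3,r}=\tE_{r+3}$ for
$r=3,4,5$. The $(-2)$-curves form the following diagrams:
\[
\begin{array}{ll}
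\mathrm{I}: & \tT_{p,q,r},\ \text{and one $\tA_1$ for each parameter equal
  to $2$};\\
\mathrm{II}: & 2\tA_{p+q-1}+\tA_1;\\
\mathrm{III}: & \tT_{p,q,r},\ \text{and one $\tA_k$ if exactly $k\ge1$
  parameters equal $3$};\\
\mathrm{IV}: & \tT_{p,q,2},\ \text{and one $\tA_1$ if $q=4$};\\
\mathrm{V}: & \tT_{p,2,3}.
\end{array}
\]
Table~\ref{tab:types} lists the results. In family~III, the parameters
$(1,1,1)$ give three lines and $(1,2,2)$ give five. This is the list in
Theorem~\ref{thm:main}.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|l|l|l|l|l}
\hline
d & \mathrm{I}\ (pqr) & \mathrm{II}\ (pq) & \mathrm{III}\ (pqr)
  & \mathrm{IV}\ (pq) & \mathrm{V}\ (p)\\
\hline
6 & & & 111\colon\tA_1 & 11\colon\tA_2 & \\
\hline
5 & 111\colon\tA_1 & & 112\colon\tA_2 & 12\colon\tA_3 & 1\colon\tA_4\\
\hline
4 & 112\colon\tA_2+\tA_1 & 11\colon3\tA_1 & 122\colon\tA_3
  & 22\colon\tD_4 & 2\colon\tD_5\\
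  & & & 113\colon\tA_3+\tA_1 & 13\colon\tA_4 & \\
\hline
3 & 122\colon\tA_3+2\tA_1 & 12\colon2\tA_2+\tA_1 & 222\colon\tD_4
  & 23\colon\tD_5 & 3\colon\tE_6\\
  & & & 123\colon\tA_4+\tA_1 & 14\colon\tA_5+\tA_1 & \\
\hline
2 & 222\colon\tD_4+3\tA_1 & 22\colon2\tA_3+\tA_1 & 223\colon\tD_5+\tA_1
  & 33\colon\tE_6 & 4\colon\tE_7\\
  & & & 133\colon\tA_5+\tA_2 & 24\colon\tD_6+\tA_1 & \\
\hline
1 & & & 233\colon\tE_6+\tA_2 & 34\colon\tE_7+\tA_1 & 5\colon\tE_8\\
\hline
\end{array}
\]
\caption{The thirty types, by family and parameters.}
\label{tab:types}
\end{table}

\begin{example}
The tables also give the Cox rings, by Proposition~\ref{prop:sufficient}. The
surfaces built in Proposition~\ref{prop:families} have $h=0$, so their
relation is the trinomial whose exponent vectors are the three arms. For the
$\tE_6$ cubic surface the arms are $Q_3,P_2,P_3$. We recover the ring of
\cite{HT04}, with generators $s_S,t_1,\dots,t_4,u_1,u_2,v_1,v_2,v_3$ and
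relation
\[
t_1t_2^2t_3^3t_4-u_1u_2^2+v_1v_2^2v_3^3 .
\]
The $\tD_4$ cubic surfaces come from family~III with $p=q=r=2$, where $S$ and
the arms start as four lines in $\PP^2$. Here $h=0$ if and only if the lines
$C,F_1,F_2$ are concurrent. This accounts for the two relations listed for
this type in \cite{Der14}.
\end{example}

\begin{thebibliography}{ADHL15}

\bibitem[ADHL15]{ADHL15}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface.
\emph{Cox rings}. Cambridge Stud. Adv. Math. 144, Cambridge University Press,
2015.

\bibitem[AP24]{AP24}
M.~Artebani and S.~P\'erez Garbayo.
Cox rings of nef anticanonical rational surfaces. arXiv:2403.09945, 2024.

\bibitem[BW79]{BW79}
J.~W. Bruce and C.~T.~C. Wall.
On the classification of cubic surfaces.
\emph{J. London Math. Soc. (2)}, 19:245--256, 1979.

\bibitem[Cox95]{Cox95}
D.~A. Cox.
The homogeneous coordinate ring of a toric variety.
\emph{J. Algebraic Geom.}, 4:17--50, 1995.

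\bibitem[CP20]{CP20}
I.~Cheltsov and Yu.~Prokhorov.
Del Pezzo surfaces with infinite automorphism groups. arXiv:2007.14202, 2020.

\bibitem[CT88]{CT88}
D.~F. Coray and M.~A. Tsfasman.
Arithmetic on singular Del Pezzo surfaces.
\emph{Proc. London Math. Soc. (3)}, 57:25--87, 1988.

\bibitem[CTS87]{CTS87}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
La descente sur les vari\'et\'es rationnelles. II.
\emph{Duke Math. J.}, 54:375--492, 1987.

\bibitem[Der14]{Der14}
U.~Derenthal.
Singular del Pezzo surfaces whose universal torsors are hypersurfaces.
\emph{Proc. London Math. Soc. (3)}, 108:638--681, 2014. arXiv:math/0604194.

\bibitem[DJT08]{DJT08}
U.~Derenthal, M.~Joyce, and Z.~Teitler.
The nef cone volume of generalized del Pezzo surfaces.
\emph{Algebra Number Theory}, 2:157--182, 2008.

\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel.
Mori dream spaces and GIT.
\emph{Michigan Math. J.}, 48:331--348, 2000.

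\bibitem[HKL16]{HKL16}
J.~Hausen, S.~Keicher, and A.~Laface.
Computing Cox rings.
\emph{Math. Comp.}, 85:467--502, 2016. arXiv:1305.4343.

\bibitem[HS10]{HS10}
J.~Hausen and H.~S\"u\ss.
The Cox ring of an algebraic variety with torus action.
\emph{Adv. Math.}, 225:977--1012, 2010.

\bibitem[HT04]{HT04}
B.~Hassett and Yu.~Tschinkel.
Universal torsors and Cox rings.
In \emph{Arithmetic of higher-dimensional algebraic varieties}, Progr. Math.
226, pages 149--173. Birkh\"auser, 2004.

\bibitem[Hug13]{Hug13}
E.~Huggenberger.
\emph{Fano varieties with torus action of complexity one}.
Dissertation, Universit\"at T\"ubingen, 2013.

\bibitem[KK12]{KK12}
K.~Kaveh and A.~G. Khovanskii.
Newton--Okounkov bodies, semigroups of integral points, graded algebras and
intersection theory.
\emph{Ann. of Math. (2)}, 176:925--978, 2012.

\bibitem[OW77]{OW77}
P.~Orlik and P.~Wagreich.
Algebraic surfaces with $k^*$-action.
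\emph{Acta Math.}, 138:43--81, 1977.

\bibitem[Sal98]{Sal98}
P.~Salberger.
Tamagawa measures on universal torsors and points of bounded height on Fano
varieties.
\emph{Ast\'erisque}, 251:91--258, 1998.

\bibitem[TVAV11]{TVAV11}
D.~Testa, A.~V\'arilly-Alvarado, and M.~Velasco.
Big rational surfaces.
\emph{Math. Ann.}, 351:95--107, 2011.

\bibitem[Ura83]{Ura83}
T.~Urabe.
On singularities on degenerate del Pezzo surfaces of degree $1$, $2$.
In \emph{Singularities, Part 2}, Proc. Sympos. Pure Math. 40, pages 587--591.
Amer. Math. Soc., 1983.

\end{thebibliography}

\end{document}
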